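\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Closed submanifolds and area bounds beyond the Gaussian weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Round spheres have the least entropy among closed hypersurfaces. We show that the Gaussian can be replaced in this statement by a strictly smaller, compactly supported weight, with the same sharp constant and the same equality case. The stronger inequality holds in every dimension and for every topological type. It also holds in every codimension for graphs of small Lipschitz constant over closed hypersurfaces. The weights belong to a monotone family which passes through the Gaussian and ends at the weight defining the Li--Yau conformal volume. For arbitrary closed submanifolds of arbitrary codimension we prove the sharp inequality for a weight strictly smaller than that of Li and Yau. The main tool is an inequality for rough cycles near a round sphere whose constants do not depend on the codimension.
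\end{abstract}

\section{Introduction}

The conformal volume bound of Li and Yau \cite{LY} and the entropy bound for closed surfaces both give partial answers to one question:

\medskip
\noindent\emph{For which radial weights does every closed submanifold, after a translation and a dilation, carry at least as much weighted area as the round sphere can?}
\medskip

Following Colding--Minicozzi \cite{CM12}, the \emph{entropy} of an $n$-dimensional submanifold $\Sigma\subset\R^N$ is
\[
\lambda(\Sigma)=\sup_{y\in\R^N,\ s>0}\ (4\pi)^{-n/2}\int_{s(\Sigma-y)}e^{-|x|^2/4}\,d\mH^n .
\]
The numbers $\lambda_n=\lambda(\Sp^n)$ decrease strictly with $n$, and $\lambda_2=4/e<3/2$ \cite{St}. Colding--Ilmanen--Minicozzi--White \cite{CIMW} proved that the sphere has the least entropy among closed self-shrinking hypersurfaces, and conjectured the same among all closed hypersurfaces. Ketover--Zhou \cite{KZ} proved this for two-spheres in $\R^3$ by min-max methods. Bernstein--Wang \cite{BW1} proved it for all closed hypersurfaces with $n\le6$, and Zhu \cite{Zh} for all $n$. Stability in Hausdorff distance is due to Bernstein--Wang \cite{BW2} and S.~Wang \cite{Wa1}.

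In higher codimension the following is expected. Colding--Minicozzi \cite{CM20} stated it for self-shrinkers.

\begin{conjecture}\label{conj}
Every closed $n$-dimensional submanifold of $\R^N$ has entropy at least $\lambda_n$.
\end{conjecture}

S.~Wang \cite{Wa2} recently proved this for self-shrinking two-spheres. Bernstein \cite{Be} treated projective planes by comparing entropy with conformal volume, and Bernstein--Ketover \cite{BK} treated surfaces that do not smoothly bound.

To compare weights we normalize them along the unit sphere. For $\tau\le1$ put
\begin{equation}\label{W}
W_\tau(x)=\Big(1+\tfrac{\tau}{2}(|x|^2-1)\Big)^{-n/\tau},\qquad W_0(x)=e^{-n(|x|^2-1)/2},
\end{equation}
with $W_\tau=0$ where the bracket is not positive, and define
\[
\A_\tau(\Sigma)=\sup_{y,\,s}\int_{s(\Sigma-y)}W_\tau\,d\mH^n .
\]
The weights increase with $\tau$, but $\A_\tau(\Sp^n)=|\Sp^n|$ for every $\tau$ (Lemma \ref{basic}). So the sharp inequality
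\begin{equation}\label{ineq}
\A_\tau(\Sigma)\ge|\Sp^n|
\end{equation}
becomes stronger as $\tau$ decreases. For $\tau=1$ it is the theorem of Li--Yau. For $\tau=0$ it is the entropy bound, because $\A_0=|\Sp^n|\,\lambda/\lambda_n$. For $\tau<0$ the weight has compact support. Thus \eqref{ineq} was known for hypersurfaces when $\tau\ge0$, and for arbitrary submanifolds when $\tau=1$. We go past both values.

Throughout, $n\ge2$ unless stated otherwise, and closed submanifolds are smooth, compact, connected and embedded. They need not be orientable.

\begin{theorem}\label{main}
There is $\epsilon=\epsilon(n)>0$ such that every closed hypersurface $\Sigma\subset\R^{n+1}$ satisfies
\[
\A_{-\epsilon}(\Sigma)\ge|\Sp^n|,
\]
with equality if and only if $\Sigma$ is a round sphere. The same holds if $\Sigma\subset\R^{n+1}\times\R^m$, for any $m$, is the graph of a smooth $\epsilon$-Lipschitz map defined on a closed hypersurface of $\R^{n+1}$.
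\end{theorem}

The Lipschitz constant refers to the Euclidean distance, and nothing is assumed about the shape of the underlying hypersurface. In $\R^3$ the theorem says that, for all large $\beta$, every closed surface satisfies
\begin{equation}\label{three}
\sup_{y,\,\rho}\ \frac1{\rho^2}\int_{\Sigma\cap B_\rho(y)}\Big(1-\frac{|x-y|^2}{\rho^2}\Big)^{\beta}d\mH^2\ \ge\ \frac{4\pi\beta^\beta}{(\beta+1)^{\beta+1}} .
\end{equation}
Any single such $\beta$ gives the theorem of \cite{KZ}, for every genus.

\begin{theorem}\label{main2}
There is $\epsilon=\epsilon(n)>0$ such that every closed $n$-dimensional submanifold $\Sigma\subset\R^N$, for any $N$, satisfies
\[
\A_{1-\epsilon}(\Sigma)\ge|\Sp^n|,
\]
with equality if and only if $\Sigma$ is a round sphere.
\end{theorem}

\begin{remark}
Theorem \ref{main} cannot be pushed very far. Thin tori violate \eqref{three} for $\beta=7$, and in high dimensions they violate \eqref{ineq} for $\tau\le-(1+o(1))/(3n)$. For closed curves we find the exact range, which is $\tau\ge-2$ in every codimension. These facts are proved in the Appendix.
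\end{remark}

\begin{remark}
We do not prove Conjecture \ref{conj} in general, which would mean taking $\epsilon=1$ in Theorem \ref{main2}. We obtain it for the graphs in Theorem \ref{main} and for submanifolds of nearly minimal conformal volume (Corollary \ref{cor}). We also do not determine the optimal $\tau$ for hypersurfaces. The constant in Theorem \ref{main} comes from a compactness argument and is not effective. The constant in Theorem \ref{main2} could be computed from the proof, but is small.
\end{remark}

Here is an outline of the argument. Theorem \ref{local} proves \eqref{ineq}, with a remainder, for submanifolds that are close to a round sphere in a weak measure-theoretic sense. Thin spikes, handles and extra sheets are allowed. The proof adapts Fuglede's expansion in spherical harmonics \cite{Fu} to objects that are not graphs. For related local minimality results see White \cite{Wh94}, Inauen--Marchese \cite{IM} and B\"ogelein--Duzaar--Fusco \cite{BDF}.

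It then suffices to show that a counterexample is weakly close to a sphere. For Theorem \ref{main} we use mean curvature flow, following the scheme of \cite{BW1,BW2,Wa1}. For Theorem \ref{main2} we use a continuity argument in the spirit of Reifenberg \cite{Re}. A M\"obius blow-up at any point makes $\Sigma$ close to a great sphere, and the remainder in Theorem \ref{local} lets us undo the blow-up step by step without losing this closeness.

Section \ref{sec:weights} collects the basic properties of $\A_\tau$ and states Theorem \ref{local}. Part I (\S\ref{sec:hyp} and \S\ref{sec:all}) deduces the two main theorems. Part II (\S\ref{sec:cut} and \S\ref{sec:tube}) proves Theorem \ref{local}.

\section{Weighted area near a round sphere}\label{sec:weights}

Constants $c,C>0$ depend only on $n$. In particular they never depend on $N$.

Identify $\R^N\cup\{\infty\}$ with $\Sp^N$ by stereographic projection. Then $W_1\,d\mH^n$ is spherical area. Every M\"obius transformation is a map $x\mapsto s(x-y)$ followed by an isometry of $\Sp^N$. Hence $\A_1(\Sigma)$ is the supremum of the spherical areas of the M\"obius images of $\Sigma$.

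\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] $W_\tau$ is nondecreasing in $\tau$, and $\A_\tau(\Sp^n)=|\Sp^n|$ for all $\tau\le1$.
\item[(ii)] There is a function $\omega$, depending only on $n$, with $\omega(t)\to0$ as $t\to0$, such that
\[
\A_{\tau'}(\Sigma)\le\big(1+\omega(\tau'-\tau)\big)\A_\tau(\Sigma)\qquad\text{for }-\tfrac1n\le\tau\le\tau'\le1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $\sigma=(|x|^2-1)/2$ we have $\log W_\tau=-n\int_0^\sigma(1+\tau t)^{-1}dt$, which is nondecreasing in $\tau$. Since $W_\tau=1$ on the unit sphere, $|\Sp^n|\le\A_\tau(\Sp^n)\le\A_1(\Sp^n)$. The last number is $|\Sp^n|$, because M\"obius images of $\Sp^n$ are round spheres in $\Sp^N$. This gives (i).

Since $W_\tau\ge1$ on the unit ball, every translate and dilate of $\Sigma$ has area at most $\A_\tau(\Sigma)\rho^n$ in $B_\rho$. Also $W_{\tau'}\le W_1\le2^n|x|^{-2n}$. Summing over dyadic annuli, the integral of $W_{\tau'}$ outside $B_L$ is at most $CL^{-n}\A_\tau(\Sigma)$. On $B_L$ the weight is uniformly continuous in $\tau$, and (ii) follows.
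\end{proof}

Write $\R^N=\R^{n+1}\times\R^m$, and let $S$ be the unit sphere of the first factor. Near $S$ we use the notation
\[
x=(r\theta,z),\qquad u=(r-1,z)\in\R^{m+1},\qquad d=|u|=\dist(x,S),\qquad \pi(x)=\theta\in S,
\]
and we put $T_\delta=\{d<\delta\}$.

All chains are rectifiable chains with coefficients mod $2$, and $\M$ denotes mass. Integration over a chain means integration against its mass measure. If $\Gamma$ is an $n$-cycle with compact support in $T_{1/2}$, the constancy theorem shows that $\pi_\#\Gamma$ is $0$ or $S$. In the second case we call $\Gamma$ \emph{essential}. Equivalently, $\Gamma$ is homologous to $S$ in the tube.

The constant $c_0=c_0(n)>0$ in the next definition is fixed in Lemma \ref{cut}.

\begin{definition}\label{close}
Let $0<\delta\le1/10$. An $n$-chain $\Sigma$ with no boundary in $T_{1/2}$ is \emph{$\delta$-close to $S$} if
\[
\M\big(\pi_\#(\Sigma\res T_\delta)\big)\ge\tfrac12|\Sp^n|
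\qquad\text{and}\qquad
\M\big(\Sigma\res(T_{2\delta}\setminus T_\delta)\big)\le c_0\delta^n .
\]
\end{definition}

The first condition says that at least half of the fibres of $\pi$ meet $\Sigma\cap T_\delta$ an odd number of times. Nothing is required outside $T_{2\delta}$.

\begin{lemma}\label{cut}
If $c_0$ is small enough and $\Sigma$ is $\delta$-close to $S$, there are $\rho\in(\delta,2\delta)$ and a chain $Q$ in $T_{3\delta}$ such that $\Sigma\res T_\rho+Q$ is an essential cycle in $T_{3\delta}$ and
\[
\M(Q)\le\tfrac14\,\M\big(\Sigma\res(T_{2\delta}\setminus T_\rho)\big).
\]
\end{lemma}

\begin{theorem}\label{local}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $0<\delta\le\delta_0$ and $-1/n\le\tau\le1$. Let $\Sigma\subset\R^N$ be a properly embedded $n$-dimensional submanifold which is $\delta$-close to $S$ and satisfies $\mH^n(\Sigma\cap T_{2\delta})\le2|\Sp^n|$. Then there are a similarity $h$ with $|h(x)-x|\le C\delta(1+|x|)$ and an essential cycle $\Gamma$ in $T_{C\delta}$ such that
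\begin{equation}\label{localineq}
\int_{h\Sigma}W_\tau\ \ge\ |\Sp^n|+c\int_\Gamma d^2+\frac13\int_{h\Sigma+\Gamma}W_\tau .
\end{equation}
\end{theorem}

Both statements are proved in Part II. From now on, and throughout Part I, we fix $\delta=\delta(n)\le\delta_0$ so small that two things hold. First, $W_\tau\ge3/4$ on $T_{2\delta}$ for $-1/n\le\tau\le1$. Second, the conformal factor of $h$ in the spherical metric lies between $1/2$ and $2$.

\begin{corollary}\label{closecor}
Let $-1/n\le\tau\le1$. If a closed submanifold $\Sigma$ is $\delta$-close to $S$ and $\A_\tau(\Sigma)\le|\Sp^n|$, then $\Sigma$ is a round sphere.
\end{corollary}

\begin{proof}
The bound on $\A_\tau$ gives the area hypothesis of Theorem \ref{local}. The left side of \eqref{localineq} is at most $\A_\tau(\Sigma)$, so both remainders vanish. Thus $\Gamma=S$, and $h\Sigma$ coincides with $S$ where $W_\tau>0$. As $\Sigma$ is connected, $h\Sigma=S$.
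\end{proof}

\part{The sharp bounds}

\section{Hypersurfaces: Proof of Theorem \ref{main}}\label{sec:hyp}

\subsection{Results from the literature}

We use two lower bounds.

\begin{enumerate}
\item[(A)] A smooth closed embedded self-shrinker in $\R^{k+1}$ has entropy at least $\lambda_k$, with equality only for the round sphere. This is \cite{CIMW} for $k\ge2$ and \cite{AL} for $k=1$.
\item[(B)] Let $j\ge2$. A closed connected minimal hypersurface of $\Sp^{j+1}$ which is not totally geodesic has volume at least that of some minimal Clifford product $\Sp^p\times\Sp^q$, where $p+q=j$ and $p,q\ge1$. This is \cite{MN} for $j=2$ and \cite{OA} in general.
\end{enumerate}
We need (B) only for $j\le n-1$. So it is not used when $n=2$, and \cite{OA} is used only when $n\ge4$. The volume of the Clifford product is $|\Sp^j|\lambda_p\lambda_q/\lambda_j$, which exceeds $|\Sp^j|\lambda_j$.

We also use the weak mean curvature flow given by elliptic regularization \cite{Il}. Let $\Sigma=\partial\Omega$ be a closed hypersurface with $\lambda(\Sigma)<3/2$. The construction gives an integral Brakke flow $\mu_t$ with $\mu_0=\mH^n\res\Sigma$, together with sets $\Omega_t$ with $\Omega_0=\Omega$. They have the following standard properties.

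\begin{enumerate}
\item[(F1)] The flow is \emph{unit regular}: near a space-time point of Gaussian density one it is smooth and does not vanish suddenly. This property passes to limits \cite{Wh05,SW}.
\item[(F2)] For almost every $t$, $\mu_t$ is the perimeter measure of $\Omega_t$. Indeed, $\partial\Omega_t$ is the mod $2$ chain associated with $\mu_t$ \cite{Wh09}, and the entropy bound forces multiplicity one.
\item[(F3)] For $s,t\in[0,1]$ we have $|(\Omega_t\triangle\Omega_s)\cap B_R|\le C(n,R)|t-s|^{1/2}$. Indeed, along the approximating flows the volume swept out is at most $\iint|H|$, and Brakke's inequality with a cutoff bounds $\iint|H|^2$ locally in terms of local area.
\end{enumerate}

\subsection{Hypersurfaces of almost minimal entropy}

The next statement is a variant of the stability theorems of \cite{BW2,Wa1}. We need it in a form that keeps track of the enclosed region, so we include a proof.

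\begin{proposition}\label{stab}
Let $\Sigma_i=\partial\Omega_i$ be closed hypersurfaces in $\R^{n+1}$ with $\limsup\lambda(\Sigma_i)\le\lambda_n$. After translating, dilating and passing to a subsequence, $\mH^n\res\Sigma_i\to\mH^n\res S$ as Radon measures, and $\Omega_i$ converges in $L^1_{\rm loc}$ to the unit ball or to its complement.
\end{proposition}

\begin{proof}
We first note that \emph{an integral self-shrinking varifold of codimension one, dimension at most $n$ and entropy at most $\lambda_n$ is smooth and embedded, with multiplicity one.} All its densities are at most $\lambda_n<3/2$. If it had a singular point, Allard's theorem and dimension reduction would give a nonflat stationary integral cone in $\R^{j+2}$, with $0\le j\le n-1$, smooth link and density at most $\lambda_n$. For $j=0$ such a cone has at least three rays, so its density is at least $3/2$. For $j\ge1$ the link is connected and has multiplicity one, since the density is less than $2$. For $j=1$ it is a great circle, so the cone is flat. For $j\ge2$, (B) shows that the density exceeds $\lambda_j>\lambda_n$. Each case is a contradiction.

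Now flow each $\Sigma_i$. Normalize so that the flow becomes extinct at time $1$, and $(0,1)$ lies in its space-time support. A subsequence converges to a unit regular integral Brakke flow $\mu_t$, $t\ge0$. The limit has entropy at most $\lambda_n$, vanishes for $t>1$, and has Gaussian density at least one at $(0,1)$.

Take a tangent flow at $(0,1)$. It is nonzero and self-similar for $t<0$, and it vanishes for $t>0$. If its shrinker is noncompact, its space-time support contains a point $(x,0)$ with $x\ne0$. A tangent flow at that point has the same properties and splits off a line \cite{Wh97}. Repeating this with the cross-section, we reach a shrinker $V\times\R^{n-k}$, with $V\subset\R^{k+1}$ compact, whose flow vanishes for $t>0$. If $k=0$, this is a hyperplane of multiplicity one that vanishes suddenly, contrary to (F1). If $k\ge1$, then $V$ is smooth, and (A) gives $\lambda_k\le\lambda_n$. Hence $k=n$. So no iteration took place, and by (A) the first tangent flow is the round sphere.

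The Gaussian density at $(0,1)$ therefore equals the entropy bound $\lambda_n$. By the equality case of Huisken's monotonicity formula, $\mu_t$ is the sphere of radius $\sqrt{2n(1-t)}$ for $0<t<1$. Brakke's inequality shows that $\mu_0=\lim\mH^n\res\Sigma_i$ dominates the area measure of the sphere of radius $\sqrt{2n}$. The Gaussian area of $\mu_0$ is at most $\lambda_n$, so the two measures are equal.

For $0<t<1$ the flows converge locally smoothly by \cite{Wh05}. By (F2), for almost every such $t$ the sets $\Omega_{i,t}$ subconverge in $L^1_{\rm loc}$ to one side of the limiting sphere. Letting $t\to0$ and using (F3), the same holds at $t=0$. Finally dilate by $1/\sqrt{2n}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Round spheres give equality by Lemma \ref{basic}. Suppose the rest of the theorem fails. Then there are $\epsilon_i\to0$, closed hypersurfaces $\Sigma_i'=\partial\Omega_i\subset\R^{n+1}$, and $\epsilon_i$-Lipschitz maps $\varphi_i:\Sigma_i'\to\R^{m_i}$, whose graphs $\Sigma_i$ are not round spheres and satisfy
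\[
\A_{-\epsilon_i}(\Sigma_i)\le|\Sp^n| .
\]
By Kirszbraun's theorem we may extend $\varphi_i$ to $\R^{n+1}$ with the same Lipschitz constant. The map $x\mapsto(x,\varphi_i(x))$ does not decrease area, and it increases distances by a factor of at most $\sqrt{1+\epsilon_i^2}$. The weights decrease in $|x|$, so comparing the centres $y$ and $(y,\varphi_i(y))$ gives
\[
\A_{-\epsilon_i}(\Sigma_i')\le(1+\epsilon_i^2)^{n/2}|\Sp^n| .
\]
By Lemma \ref{basic}(ii), $\limsup\lambda(\Sigma_i')\le\lambda_n$.

Normalize as in Proposition \ref{stab}, and translate vertically so that $\varphi_i(0)=0$. For large $i$ we have $|\varphi_i|\le\delta/2$ on $B_2$. The area of $\Sigma_i'$ in the region
\[
U=\{\delta/2\le|r-1|\le2\delta\}
\]
tends to zero. The set $\Sigma_i\cap(T_{2\delta}\setminus T_\delta)$ lies over $U$, so the second condition of Definition \ref{close} holds for large $i$.

For all $\theta$ outside a set whose measure tends to zero, the ray through $\theta$ is transverse to $\Sigma_i'$ and misses $\Sigma_i'\cap U$. By the $L^1$ convergence we may also assume that exactly one of its two segments in $U$ lies in $\Omega_i$. Such a ray meets $\Sigma_i'\cap\{|r-1|<\delta/2\}$ an odd number of times. These intersections correspond exactly to the points of $\Sigma_i\cap T_\delta$ over $\theta$. So the first condition holds as well.

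Thus $\Sigma_i$ is $\delta$-close to $S$ for large $i$. By Corollary \ref{closecor} it is a round sphere, which is a contradiction. \qed

\section{Arbitrary codimension: Proof of Theorem \ref{main2}}\label{sec:all}

\begin{proposition}\label{conf}
There is $\eta=\eta(n)>0$ such that every closed submanifold $\Sigma\subset\R^N$ with $\A_1(\Sigma)\le|\Sp^n|+\eta$ is $\delta$-close to $S$ after a similarity.
\end{proposition}

\begin{proof}
We work in $\Sp^N=\R^N\cup\{\infty\}$, in which $S$ is a great sphere. For a M\"obius transformation $g$, let $|g'|$ be its conformal factor in the spherical metric, and put $z(g)=|g'|(\infty)$. Call $g$ \emph{admissible} if $g\Sigma$ is $\delta$-close to $S$. We must find an admissible $g$ that fixes $\infty$.

\medskip
\noindent\emph{Step 1: choice of $g$.} Fix $p\in\Sigma$. As $s\to\infty$, the submanifolds $s(\Sigma-p)$ converge to $T_p\Sigma\cup\{\infty\}$ in the Hausdorff distance of $\Sp^N$. The convergence is smooth away from $\infty$. Composing with a rotation that takes this great sphere to $S$, we obtain admissible maps.

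If $g$ is $x\mapsto s(x-y)$ followed by an isometry of $\Sp^N$, then $z(g)=1/s$, and the spherical area of $g\Sigma$ is at most $2^ns^n\mH^n(\Sigma)$. For admissible $g$ this area is bounded below. So $z$ is bounded on admissible maps. Choose an admissible $g$ with
\begin{equation}\label{choice}
z(g)>\tfrac12\sup\{z(\tilde g):\tilde g\text{ admissible}\}.
\end{equation}

\noindent\emph{Step 2: improvement of closeness.} Assume $\eta\le|\Sp^n|/2$. Then Theorem \ref{local} applies to $g\Sigma$ with $\tau=1$. The left side of \eqref{localineq} is at most $\A_1(\Sigma)$, so
\begin{equation}\label{small}
\int_\Gamma d^2\le C\eta,\qquad \int_{hg\Sigma+\Gamma}W_1\le3\eta .
\end{equation}
We claim that, if $\eta$ is small in terms of $n$, then \emph{$khg$ is admissible for every M\"obius transformation $k$ with $kS=S$ and $1/8\le|k'|\le8$.}

Choose $\delta'=\delta'(n)$ so small that every such $k$ maps $T_{3\delta'}$ into $T_\delta$. By \eqref{small}, the mass of $\Gamma$ outside $T_{\delta'}$ is at most $C\eta/\delta'^2$. Since $\Gamma$ is essential, it is $\delta'$-close to $S$ when $\eta$ is small. Lemma \ref{cut} then gives an essential cycle $\Gamma'$ in $T_{3\delta'}$ with $\M(\Gamma+\Gamma')\le C\eta/\delta'^2$.

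The cycle $k\Gamma'$ lies in $T_\delta$. It is homologous there to $kS=S$, so it is essential. It differs from $khg\Sigma$ by a chain of spherical mass at most $C\eta/\delta'^2$. For small $\eta$ this gives both conditions of Definition \ref{close}, and the claim follows.

\medskip
\noindent\emph{Step 3: the image of $\infty$.} Let $q=hg(\infty)$. Let $q_0$ be a point of $S$ nearest to $q$, at spherical distance $a\in[0,\pi/2]$. Use stereographic coordinates $w$ centred at $q_0$. In these coordinates $S$ is a linear subspace, and $w(q)$ is orthogonal to it, with $|w(q)|=\tan(a/2)$. For $1\le b\le8$, the dilation $k_b(w)=bw$ preserves $S$ and satisfies
\[
|k_b'|=\frac{b(1+|w|^2)}{1+b^2|w|^2}\in\big[\tfrac18,8\big].
\]

If $\tan(a/2)\le1/8$, then $|k_8'|(q)\ge4$. Since $|h'|\ge1/2$, we get $z(k_8hg)\ge2z(g)$. By Step 2 this contradicts \eqref{choice}.

So $b=\cot(a/2)$ lies in $[1,8]$, and $k_b(q)$ is at distance $\pi/2$ from $S$. The point $\infty$ is also at distance $\pi/2$ from $S$. Hence some isometry $k_0$ of $\Sp^N$ fixes $S$ pointwise and sends $k_b(q)$ to $\infty$. The map $k_0k_bhg$ is admissible by Step 2, and it fixes $\infty$.
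\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose $\epsilon\in(0,1)$ with $\omega(\epsilon)|\Sp^n|\le\eta$. If $\A_{1-\epsilon}(\Sigma)\le|\Sp^n|$, Lemma \ref{basic}(ii) gives $\A_1(\Sigma)\le|\Sp^n|+\eta$. By Proposition \ref{conf} and Corollary \ref{closecor}, $\Sigma$ is a round sphere. Conversely, round spheres give equality.
\end{proof}

Applying Corollary \ref{closecor} with $\tau=0$ instead gives a case of Conjecture \ref{conj}.

\begin{corollary}\label{cor}
If $\Sigma\subset\R^N$ is closed and $\A_1(\Sigma)\le|\Sp^n|+\eta(n)$, then $\lambda(\Sigma)\ge\lambda_n$, with equality only for round spheres.
\end{corollary}

\part{The local inequality}

\section{Removing spikes}\label{sec:cut}

\begin{proof}[Proof of Lemma \ref{cut}]
The argument is the usual differential inequality for the mass outside a tube. Put $a(\rho)=\M(\Sigma\res(T_{2\delta}\setminus T_\rho))$. For almost every $\rho\in(\delta,2\delta)$, the slice $Z_\rho=\partial(\Sigma\res T_\rho)$ has mass at most $-a'(\rho)$. Let $Q_\rho$ be a mass-minimizing chain bounded by $Z_\rho$. The isoperimetric inequality \cite{Al}, whose constant depends only on $n$, gives
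\[
\M(Q_\rho)\le C\big(-a'(\rho)\big)^{n/(n-1)} .
\]
Suppose that $\M(Q_\rho)>a(\rho)/4$ for almost every $\rho$. Then $a>0$ on $(\delta,2\delta)$, and $-(a^{1/n})'\ge c$ almost everywhere. Hence $a(\delta)\ge(c\delta)^n$, which is impossible if $c_0$ is small. So we can choose $\rho$ such that $Q=Q_\rho$ has mass at most $a(\rho)/4\le c_0\delta^n$.

By the monotonicity formula, $Q$ lies within distance $Cc_0^{1/n}\delta$ of $Z_\rho$. For small $c_0$ it is therefore contained in $T_{3\delta}$. The cycle $\Sigma\res T_\rho+Q$ differs from $\Sigma\res T_\delta$ by mass at most $2c_0\delta^n$. For small $c_0$ its projection to $S$ is thus nonzero, so it is essential.
\end{proof}

It remains to treat cycles that lie entirely in a thin tube. The following proposition is proved in the next section.

\begin{proposition}\label{tube}
Let $\delta$ be small in terms of $n$, and let $\Gamma$ be an essential cycle in $T_\delta$ with $\M(\Gamma)\le2|\Sp^n|$. Then there is a similarity $h$ with $|h(x)-x|\le C\delta(1+|x|)$ such that
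\[
\int_{h\Gamma}W_{-1/n}\ \ge\ |\Sp^n|+c\int_{h\Gamma}d^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{local}]
Take $\rho$ and $Q$ from Lemma \ref{cut}, and put
\[
\Gamma_0=\Sigma\res T_\rho+Q,\qquad R=\Sigma\res(\R^N\setminus T_\rho).
\]
Then $\M(\Gamma_0)\le\mH^n(\Sigma\cap T_{2\delta})\le2|\Sp^n|$. Apply Proposition \ref{tube} to $\Gamma_0$ in $T_{3\delta}$, and set $\Gamma=h\Gamma_0$.

For small $\delta$, the product of $W_\tau\circ h$ and the $n$-dimensional Jacobian of $h$ lies between $2/3$ and $4/3$ on $T_{3\delta}$. The bound on $\M(Q)$ therefore gives $\int_{hQ}W_\tau\le\frac12\int_{hR}W_\tau$. Consequently
\[
\int_{h\Sigma}W_\tau\ge\int_\Gamma W_\tau+\frac12\int_{hR}W_\tau,
\qquad
\int_{h\Sigma+\Gamma}W_\tau\le\frac32\int_{hR}W_\tau .
\]
Since $W_\tau\ge W_{-1/n}$, these two inequalities and Proposition \ref{tube} give \eqref{localineq}.
\end{proof}

\section{Cycles in a thin tube}\label{sec:tube}

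We now prove Proposition \ref{tube}. Norms of vectors and matrices are Euclidean, and $\|\cdot\|$ is the norm of $L^2(S)$.

\subsection{Balancing}

For a round $n$-sphere $S'$, put $D(S')=\int_\Gamma\dist(x,S')^2$. Then $D(S)\le C\delta^2$. Let $\rho$ be the Hausdorff distance between $S$ and $S'$. If $\rho$ is small, then
\[
\int_S\dist(\theta,S')^2\ge c\rho^2 .
\]
To see this, note that $S$ and $S'$ lie in an affine subspace of dimension at most $2n+3$, so we may work in a fixed dimension. The normal variations of $S$ through round spheres are the functions $u=a+B\theta$, and on these the $L^2$ and $L^\infty$ norms are comparable.

Since $\Gamma$ is essential, almost every $\theta\in S$ has a preimage in $\Gamma$, at distance less than $\delta$ from $\theta$. Hence $D(S')\ge c\rho^2-C\delta^2$. It follows that, for a large constant $K=K(n)$, the minimum of $D$ over the spheres with $\rho\le K\delta$ is attained at an interior point $S'$.

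Choose a similarity $h$ with $hS'=S$ and $|h(x)-x|\le C\delta(1+|x|)$. Replace $\Gamma$ by $h\Gamma$, and $\delta$ by $C\delta$. Then $\Gamma$ is still an essential cycle in $T_\delta$, and $\M(\Gamma)\le3|\Sp^n|$. The first variation of $D$ vanishes in all directions $a+B\theta$, which means that
\begin{equation}\label{balance}
\int_\Gamma u\,Y(\theta)\,d\mH^n=0\qquad\text{for }Y\in\{1,\theta_1,\dots,\theta_{n+1}\}.
\end{equation}

\subsection{The excess}

On the tube the Euclidean metric is $r^2d\theta^2+du^2$. Let $\mu$ be the area measure of $\Gamma$ for the product metric $g_0=d\theta^2+du^2$. At almost every point of $\Gamma$, let $t_1,\dots,t_n\in[0,1]$ be the eigenvalues of $du^2$ on the tangent plane, with respect to $g_0$. Put
\[
t=\sum_it_i=|\nabla u|^2,\qquad J=\prod_i(1-t_i)^{1/2}.
\]
Then $J$ is the Jacobian of $\pi$. Since $J\le e^{-t/2}$ and $t\le n$,
\begin{equation}\label{tJ}
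t\le C(1-J),\qquad \frac t2\Big(1-\frac t4\Big)\le1-J .
\end{equation}
The two area measures are related by
\begin{equation}\label{meas}
d\mH^n=r^n\prod_i\big(1+(r^{-2}-1)t_i\big)^{1/2}d\mu\ \ge\ r^n(1-C\delta t)\,d\mu .
\end{equation}
In particular, $d\mH^n=(1+O(\delta))\,d\mu$.

Let $\nu(\theta)$ be the number of points of $\Gamma$ over $\theta$. It is odd for almost every $\theta$. By the area formula, the \emph{excess} $E=\mu(\Gamma)-|\Sp^n|$ satisfies
\begin{equation}\label{E}
E=\int_\Gamma(1-J)\,d\mu+\int_S(\nu-1),\qquad 0\le E\le C .
\end{equation}
Let $G=\{\nu=1\}$. Define $v:S\to\R^{m+1}$ to be the value of $u$ at the unique preimage on $G$, and zero off $G$. Off $G$ we have $\nu\le\frac32(\nu-1)$. So every bounded function $\phi$ satisfies
\begin{equation}\label{transfer}
\Big|\int_\Gamma\phi(\theta,u)\,d\mu-\int_G\phi(\theta,v)\Big|\le\frac32E\sup|\phi| .
\end{equation}

Write $v=v_0+w$, where $v_0$ is the projection of $v$ onto the spherical harmonics of degree at most one. By \eqref{balance}, \eqref{meas} and \eqref{transfer},
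\[
\Big|\int_SvY\Big|\le C\delta\int_\Gamma|u|\,d\mu+C\delta E\le C\delta(\|v\|+E)
\]
for each $Y$ in \eqref{balance}. Since $E\le C$, this gives $\|v_0\|^2\le C\delta^2(\|v\|^2+E)$. Using \eqref{transfer} once more,
\begin{equation}\label{uw}
\int_\Gamma|u|^2d\mu\le(1+C\delta^2)\|w\|^2+C\delta^2E .
\end{equation}

\subsection{A Poincar\'e inequality with the sharp constant}

\begin{lemma}\label{poin}
We have $(n+1)\|w\|^2\le(1+C\sqrt\delta)\,E$.
\end{lemma}

\begin{proof}
Let $\kappa=2(n+1)$ be the eigenvalue of the spherical harmonics of degree two. Solve $\Delta\psi=\kappa w$ on $S$ componentwise, and put $\xi=\nabla\psi$. Since $w$ contains only harmonics of degree at least two,
\begin{equation}\label{xi}
\|\xi\|^2\le\kappa\|w\|^2 .
\end{equation}
We have $|w|\le C\delta$, and the gradient of the Green's function of $S$ is integrable. Hence $|\xi|\le C\delta$, with $C$ independent of the number of components.

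Fix a component $u_\alpha$ of $u$. The image of $\Gamma$ under $(\theta,u_\alpha)$ is a cycle in $S\times\R$ homologous to $S\times\{0\}$. It bounds a set $P_\alpha$ of finite perimeter which contains $S\times(-\infty,-1]$ and is disjoint from $S\times[1,\infty)$. Define
\[
\bar v_\alpha(\theta)=\int_{-1}^1\mathbf 1_{P_\alpha}(\theta,s)\,ds-1 .
\]
For almost every $\theta$, this is the alternating sum of the ordered values of $u_\alpha$ over $\theta$. It therefore lies between the least and the greatest of those values. Hence $\bar v=v$ on $G$, and $|\bar v|\le\delta\sqrt\nu$ almost everywhere. It follows from \eqref{E} that
\begin{equation}\label{lower}
\sum_\alpha\int_S\bar v_\alpha\dv\xi_\alpha=\kappa\int_S\bar v\cdot w\ \ge\ \kappa\|w\|^2-C\delta^2E .
\end{equation}

On the other hand, by the divergence theorem, $\int_S\bar v_\alpha\dv\xi_\alpha$ is the flux of the horizontal field $\xi_\alpha$ through $\partial P_\alpha$. This is justified by approximating $\psi$ in $C^1\cap W^{2,2}$. The flux form pulls back to $\pm\pi^*(\iota_{\xi_\alpha}\mathrm{vol}_S)\wedge du_\alpha$. On the tangent planes of $\Gamma$, its $g_0$-norm is at most $|\xi_\alpha||\nabla u_\alpha|$. Summing over $\alpha$ and using the Cauchy--Schwarz inequality,
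\begin{equation}\label{upper}
\sum_\alpha\int_S\bar v_\alpha\dv\xi_\alpha\le\int_\Gamma|\xi|\sqrt t\,d\mu .
\end{equation}

Where $t\le\sqrt\delta$, the second inequality in \eqref{tJ} gives
\[
|\xi|\sqrt t\le\tfrac12|\xi|^2+\tfrac12t\le\tfrac12|\xi|^2+(1+\sqrt\delta)(1-J).
\]
Where $t>\sqrt\delta$, we have $|\xi|\sqrt t\le C\delta^{3/4}t\le1-J$ for small $\delta$. So by \eqref{E}, \eqref{transfer} and \eqref{xi}, the right side of \eqref{upper} is at most
\[
\frac\kappa2\|w\|^2+(1+C\sqrt\delta)E .
\]
Comparing with \eqref{lower} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{tube}}

Taylor expansion of \eqref{W} gives
\[
r^nW_\tau=1-\frac n2\Big((2-\tau)(r-1)^2+|z|^2\Big)+O(|u|^3).
\]
For $\tau=-1/n$ the right side is at least $1-(n+\frac12+C\delta)|u|^2$. Combining this with \eqref{meas} and \eqref{tJ},
\[
\int_\Gamma W_{-1/n}\,d\mH^n\ \ge\ |\Sp^n|+(1-C\delta)E-\big(n+\tfrac12+C\delta\big)\int_\Gamma|u|^2d\mu .
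\]
By \eqref{uw} and Lemma \ref{poin},
\[
\int_\Gamma|u|^2d\mu\le\frac{1+C\sqrt\delta}{n+1}\,E .
\]
Therefore
\[
\int_\Gamma W_{-1/n}\,d\mH^n\ \ge\ |\Sp^n|+\Big(\frac1{2n+2}-C\sqrt\delta\Big)E\ \ge\ |\Sp^n|+c\int_\Gamma d^2\,d\mH^n
\]
when $\delta$ is small. This completes the proof of Proposition \ref{tube}, and hence of Theorem \ref{local}. \qed

\section{Appendix}

\subsection{Thin tori}

Let $\tau=-n/\beta<0$. Up to a dilation and a constant factor, $W_\tau$ is $(1-|x|^2)_+^\beta$. Let $\Theta_\beta$ denote the supremum of the corresponding weighted area over translations and dilations. By Lemma \ref{basic}(i), which also holds in dimension one, the supremum for a sphere is attained in a centred position. So
\[
\Theta_\beta(\Sp^n)=|\Sp^n|\,\frac{(n/2)^{n/2}\beta^\beta}{(\beta+n/2)^{\beta+n/2}} .
\]
For $n=2$ this is the right side of \eqref{three}.

For the cylinder, integration along the axis gives
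\[
\Theta_\beta(\Sp^{n-1}\times\R)=\frac{\sqrt\pi\,\Gamma(\beta+1)}{\Gamma(\beta+\frac32)}\,\Theta_{\beta+1/2}(\Sp^{n-1}).
\]
Since $\lambda_n=|\Sp^n|(n/2\pi e)^{n/2}$, we obtain
\begin{equation}\label{ratio}
\frac{\Theta_\beta(\Sp^{n-1}\times\R)}{\Theta_\beta(\Sp^n)}
=\frac{\lambda_{n-1}}{\lambda_n}\cdot\frac{\Gamma(\beta+1)\,(\beta+\frac12)^{\beta+1/2}}{\sqrt e\;\Gamma(\beta+\frac32)\,\beta^\beta}.
\end{equation}

Let $\Sigma_j\subset\R^{n+1}$ be the boundary of the unit tubular neighbourhood of a circle of radius $j$. Any sequence of translates and dilates of the $\Sigma_j$ subconverges, as measures, to a cylinder, a hyperplane or zero. Hyperplanes are themselves limits of cylinders. Hence
\[
\limsup_{j\to\infty}\Theta_\beta(\Sigma_j)\le\Theta_\beta(\Sp^{n-1}\times\R),
\]
and \eqref{ineq} fails whenever \eqref{ratio} is less than one.

For $n=2$ and $\beta=7$, the ratio equals
\[
\frac{14!!}{15!!}\cdot\frac{\sqrt{15}}2\Big(\frac{15}{14}\Big)^7=0.9989\ldots<1 .
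\]
In general, Stirling's formula shows that the logarithm of \eqref{ratio} is
\[
\frac1{12n^2}-\frac1{4\beta}+O(n^{-3}+\beta^{-2}).
\]
This is negative for a suitable $\beta=(3-o(1))n^2$. So \eqref{ineq} fails at the corresponding $\tau=-(1+o(1))/(3n)$, and hence for all smaller $\tau$.

\subsection{Closed curves}

\begin{proposition}
Let $n=1$. Every smooth closed curve in $\R^N$ satisfies $\A_{-2}\ge2\pi$. For each $\tau<-2$ there is a closed plane curve with $\A_\tau<2\pi$.
\end{proposition}

\begin{proof}
Here $W_{-2}=\sqrt{2-|x|^2}$ on the ball of radius $\sqrt2$. Maximize the weighted length among those translates and dilates of the curve that lie in the closure of this ball. The maximum is attained.

A maximizer does not touch the boundary of the ball. If it did, the contact would be tangential, so $\int(2-|x|^2)^{-1/2}dl=\infty$. A slight contraction would then increase the weighted length.

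Parametrize the maximizer so that $|\dot x|^2=2-|x|^2$, and let $T$ be the period. The weighted length is $\int|\dot x|^2dt$. Stationarity under translations and dilations gives
\[
\int x\,dt=0,\qquad \int|\dot x|^2dt=\int|x|^2dt .
\]
The last two integrals add up to $2T$, so each equals $T$. Wirtinger's inequality now gives $T\ge2\pi$.

Now let $\tau<-2$. For the circle, the supremum defining $\A_\tau$ is attained only in the centred unit position, because $W_\tau<W_1$ off the unit sphere. The limiting values as $s\to0$ and $s\to\infty$ are smaller. The second variation in the radial direction $\phi$ is $\int(\phi'^2-(2-\tau)\phi^2)$. It is negative definite on the span of $1,\cos\theta,\sin\theta$, and it makes $\cos2\theta$ orthogonal to that span. Hence the curve $r=1+t\cos2\theta$ satisfies
\[
\A_\tau=2\pi+\frac\pi2(2+\tau)t^2+o(t^2),
\]
which is less than $2\pi$ for small $t\ne0$.
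\end{proof}

\end{document}
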